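\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{thm}{section}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Eigenvalues of equitable 2-partitions of the Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $q$ and $k$, which eigenvalues of the Grassmann graphs $J_q(n,k)$ belong to an equitable 2-partition for infinitely many $n$. They are $\theta_1$, $\theta_{k-1}$ and $\theta_k$.
\end{abstract}

\section{Introduction}

Delsarte \cite{D73} introduced completely regular codes as a generalisation of perfect codes. The Grassmann graphs $J_q(n,k)$ have no non-trivial perfect codes \cite{C87}, but they do have completely regular codes of geometric interest. Those of covering radius 1 are the cells of equitable 2-partitions. Each such partition belongs to one of the non-principal eigenvalues $\theta_1>\dots>\theta_k$ of the graph, so the first question in their classification is which eigenvalues occur.

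Both ends of the spectrum have been studied at length. The partitions with eigenvalue $\theta_1$ are the Cameron--Liebler classes \cite{CL82,FI19}, which Ihringer \cite{I24} classified for $n$ large in terms of $q$ and $k$. The partitions with eigenvalue $\theta_k$ are the subspace designs of strength $k-1$, whose existence is due to Keevash, Sah and Sawhney \cite{KSS}.

Much less is known in between. Mogilnykh \cite{M22} gives constructions from spreads and computer results for $J_2(6,3)$. De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM} construct many Boolean functions of degree 2, a class which contains the partitions with eigenvalue $\theta_2$. A recent preprint \cite{Low} describes the Boolean functions of degree $d$ when $k$ is large in terms of $q$ and $d$. In the Johnson graphs $J(n,k)$, the eigenvalue corresponding to $\theta_2$ was excluded for $k\geq4$ and $n>2k$ by Vorob'ev \cite{V20}, and the case $k=3$ was treated in \cite{GG13,EGGV}.

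Here we answer the question for all $q$ and $k$ and all sufficiently large $n$: none of $\theta_2,\dots,\theta_{k-2}$ occurs. For $\theta_3,\dots,\theta_{k-3}$ it is enough that $n\geq3k^2$, whatever the value of $q$. For $\theta_2$ and $\theta_{k-2}$ our bound on $n$ is effective but depends on $q$. The question stays open for $n$ below these bounds.

Sections \ref{sec:prelim} and \ref{sec:known} contain the notation and the known constructions. In Section \ref{sec:div} we prove a divisibility condition on the quotient matrix, and in Section \ref{sec:remove} we use it to remove the eigenvalues $\theta_2,\dots,\theta_{k-2}$. The main theorem is stated in Section \ref{sec:main}, where we also show that a partition with eigenvalue $\theta_{k-1}$ and a sparse cell comes from a $q$-Steiner system. In Section \ref{sec:crc} we apply the divisibility condition to completely regular codes of any covering radius.

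\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power. We write
\[
N_j=q^j-1,\qquad F_j=N_1N_2\cdots N_j,\qquad [j]=\frac{N_j}{q-1},\qquad \gb{m}{j}=\frac{F_m}{F_jF_{m-j}}.
\]
The \emph{Grassmann graph} $J_q(m,j)$ has as vertices the $j$-dimensional subspaces (\emph{$j$-spaces}) of $\mathbb F_q^m$, two of them being adjacent when they meet in a $(j-1)$-space. Its distinct eigenvalues are
\[
\theta_i(m,j)=q[j][m-j]-[i][m-i+1],\qquad 0\leq i\leq\min(j,m-j).
\]
We denote the corresponding real eigenspaces by $V_i(m,j)$, so that $V_0(m,j)$ consists of the constant functions. As $\mathrm{GL}_m(q)$ acts distance-transitively, the eigenspaces are pairwise non-isomorphic irreducible modules for this group. See \cite[Sections 4.1 and 9.3]{BCN}.

We always assume $k\geq2$ and $n\geq2k$. We abbreviate $\theta_i=\theta_i(n,k)$ and $V_i=V_i(n,k)$, and write $A$ for the adjacency matrix of $J_q(n,k)$. Since $[j]<2q^{j-1}$,
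\begin{equation}\label{eq:gap}
\theta_0-\theta_i=[i][n-i+1]<4q^{n-1}.
\end{equation}
The \emph{mean} and \emph{variance} of a function on $k$-spaces refer to the uniform distribution.

A partition $\{X_1,\dots,X_l\}$ of the vertices into non-empty \emph{cells} is \emph{equitable} if the number $p_{ij}$ of neighbours in $X_j$ of a vertex of $X_i$ depends only on $i$ and $j$. The matrix $(p_{ij})$ is its \emph{quotient matrix}. For an equitable 2-partition we put $b=p_{12}$ and $c=p_{21}$. Both are positive, since the graph is connected.

\begin{lemma}\label{lem:theta}
Let $\{X_1,X_2\}$ be an equitable $2$-partition of $J_q(n,k)$, and let $f$ be the characteristic function of $X_1$. There is a unique $d\in\{1,\dots,k\}$ with $f\in V_0\oplus V_d$. We have $b+c=[d][n-d+1]$, and $f$ has mean $c/(b+c)$ and variance $bc/(b+c)^2$.
\end{lemma}
\begin{proof}
We have $Af=(\theta_0-b-c)f+c$. Hence $f-c/(b+c)$ is an eigenfunction with eigenvalue $\theta_0-b-c\neq\theta_0$, and in particular has mean zero. The variance follows from $f^2=f$.
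\end{proof}

We then say that the partition is \emph{$\theta_d$-equitable}.

For $d\leq k$, let $W_{d,k}$ be the operator from functions on $d$-spaces to functions on $k$-spaces given by
\[
(W_{d,k}h)(S)=\sum_{T\subseteq S}h(T).
\]
The next lemma is standard (see \cite{K72,D76}). We include a proof because the exact constants matter.

\begin{lemma}\label{lem:W}
Let $d\leq k$ and $m\geq k+d$, and consider $W=W_{d,k}$ in $\mathbb F_q^m$. For $0\leq i\leq d$, the operator $W$ maps $V_i(m,d)$ bijectively onto $V_i(m,k)$, and $W^{\top}W$ acts on $V_i(m,d)$ as multiplication by
\[
q^{i(k-d)}\gb{k-i}{k-d}\gb{m-d-i}{k-d}.
\]
\end{lemma}
\begin{proof}
Let $U_j=W_{j,j+1}$, and let $A_j$ be the adjacency matrix of $J_q(m,j)$. Then
\[
U_j^{\top}U_j=A_j+[m-j]I,\qquad U_jU_j^{\top}=A_{j+1}+[j+1]I.
\]
For $d\leq j<k$, the numbers $\theta_i(m,j)+[m-j]$ and $\theta_i(m,j+1)+[j+1]$ are both equal to
\[
[j+1][m-j]-[i][m-i+1]=q^i[j+1-i][m-j-i]>0.
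\]
So $U_j$ maps $V_i(m,j)$ bijectively onto $V_i(m,j+1)$, and $U_j^{\top}U_j$ acts on $V_i(m,j)$ by this number. It remains to use $U_{k-1}\cdots U_d=[1][2]\cdots[k-d]\,W$.
\end{proof}

In particular, the image of $W_{d,k}$ is $V_0(m,k)\oplus\dots\oplus V_d(m,k)$, and the kernel of $W_{d,k}^{\top}$ is the sum of the other eigenspaces.

A set of $k$-spaces is a \emph{$t$-design} if all $t$-spaces lie in the same number of its members. By Lemma \ref{lem:W}, this holds exactly when its characteristic function has no component in $V_1,\dots,V_t$. The largest such $t$ is the \emph{strength} of the set. If every $t$-space lies in exactly one member, the set is a \emph{$q$-Steiner system} $S_q(t,k,n)$, and its members are called \emph{blocks}.

\section{Known equitable 2-partitions in $J_q(n,k)$}\label{sec:known}

We recall constructions for three eigenvalues. The third is an induced partition in the sense of Avgustinovich and Mogilnykh \cite{AM11}; for $k=3$ see also \cite{M22}.

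\begin{lemma}\label{lem:known}
Each of the following sets $X_1$ forms an equitable $2$-partition of $J_q(n,k)$ with its complement.
\begin{enumerate}
\item The set of $k$-spaces containing a given $1$-space. The eigenvalue is $\theta_1$.
\item A system $S_q(k-1,k,n)$. The eigenvalue is $\theta_k$.
\item For $k\geq3$, the set of $k$-spaces containing a block of a given system $S_q(k-2,k-1,n)$. The eigenvalue is $\theta_{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=1$, $k$ or $k-1$ respectively, and let $h$ be the characteristic function of the given $1$-space or system. It defines a $(d-1)$-design of $d$-spaces, so $h\in V_0(n,d)\oplus V_d(n,d)$. The characteristic function of $X_1$ is $f=W_{d,k}h$. In the third case this holds because two blocks in one $k$-space would share a $(k-2)$-space. By Lemma \ref{lem:W}, $f$ is non-constant and lies in $V_0\oplus V_d$. Thus $Af-\theta_df$ is constant, and the partition is $\theta_d$-equitable.
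\end{proof}

Keevash, Sah and Sawhney \cite{KSS} prove that, for fixed $q$ and $l>t\geq1$, a system $S_q(t,l,n)$ exists whenever $n$ is sufficiently large and $\gb{l-i}{t-i}$ divides $\gb{n-i}{t-i}$ for $0\leq i<t$. These divisibility conditions hold if $q^n\equiv q^l\pmod{F_l}$. So each construction in Lemma \ref{lem:known} is available for infinitely many $n$.

\section{A divisibility condition}\label{sec:div}

In this section $1\leq d\leq k-1$. We write a function $f\in V_0\oplus V_d$ as a sum of weights on $d$-spaces, as Martin \cite{M94} does in the Johnson graphs, and compute the sum of the squares of the weights. A condition of the resulting type appears for $J(n,3)$ in \cite[Lemma 4.4]{EGGV}, where it is obtained by counting non-zero values of partial differences.

Put
\[
s=\min(d,k-d),\qquad K=k+d-1,\qquad e_i=n-k-d+i\quad(1\leq i\leq s),
\]
and
\[
L=\prod_{i=0}^{d}q^{i(k-d)}\gb{k-i}{k-d}^2,\qquad M=L^2F_K^{\,3s+1}.
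\]
The integers $L$ and $M$ do not depend on $n$, and all their prime divisors divide $qF_K$.

\begin{lemma}\label{lem:weights}
Let $f\in V_0\oplus V_d$ be integer-valued, with mean $\mu$. Then $f=W_{d,k}h$, where
\[
h=\mu\Big/\gb{k}{d}+h_0,\qquad h_0\in V_d(n,d).
\]
The function $Lh$ is integer-valued, and for every $(d-1)$-space $R$,
\begin{equation}\label{eq:link}
\sum_{T\supseteq R}h(T)=\mu\,[n-d+1]\Big/\gb{k}{d}.
\end{equation}
\end{lemma}
\begin{proof}
The existence of $h$ follows from Lemma \ref{lem:W}. Equation \eqref{eq:link} holds because $W_{d-1,d}^{\top}h_0=0$.

Let $E$ be any $(k+d)$-space, and let $W$ be the operator $W_{d,k}$ of $E$. The restrictions of $f$ and $h$ to subspaces of $E$ satisfy $f_E=Wh_E$. The matrix $G=W^{\top}W$ is symmetric and integral. By Lemma \ref{lem:W} with $m=k+d$, its eigenvalues are
\[
\lambda_i=q^{i(k-d)}\gb{k-i}{k-d}^2,\qquad 0\leq i\leq d.
\]
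Expanding $\prod_{i=0}^d(G-\lambda_iI)=0$ shows that $LG^{-1}$ is an integer matrix. Hence $Lh_E=LG^{-1}W^{\top}f_E$ is integer-valued. Every $d$-space lies in some $E$, so the same is true of $Lh$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $f\in V_0\oplus V_d$ be integer-valued, with variance $a/D$, where $a$ and $D$ are positive integers. Then
\[
N_{e_1}N_{e_2}\cdots N_{e_s}\ \text{ divides }\ Ma.
\]
In particular, for a $\theta_d$-equitable $2$-partition this product divides $Mbc$.
\end{lemma}
\begin{proof}
Take $h$ and $h_0$ from Lemma \ref{lem:weights}. We have $W_{d,k}h_0=f-\mu$, so Lemma \ref{lem:W} with $i=d$ and $m=n$ gives
\[
\gb nk\frac aD=\sum_S(f(S)-\mu)^2=q^{d(k-d)}\gb{n-2d}{k-d}\sum_Th_0(T)^2.
\]
Since $h_0$ is orthogonal to the constants,
\[
\sum_Th(T)^2=\gb nd\left(\mu\Big/\gb kd\right)^{2}+\frac{\gb nk\,a}{D\,q^{d(k-d)}\gb{n-2d}{k-d}}.
\]
Multiply this by $L^2[n-d+1]^2$. By Lemma \ref{lem:weights}, the left side becomes an integer. By \eqref{eq:link}, so does the first term on the right. Therefore
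\[
\gb{n-2d}{k-d}\ \text{ divides }\ L^2[n-d+1]^2\gb nk\,a.
\]

Let $P=N_{e_1}\cdots N_{e_s}$ and $Q=N_{n-k+1}\cdots N_n$. The integer $F_{k-d}\gb{n-2d}{k-d}$ is the product of the $k-d$ numbers $N_j$ with $e_1\leq j\leq n-2d$. It is a multiple of $P$, as $s\leq k-d$. Both $[n-d+1]$ and $\gb nk$ divide $Q$, and $F_{k-d}$ divides $F_K$. So $P$ divides $L^2F_KQ^3a$, and hence it divides $L^2F_K\gcd(P,Q)^3a$.

Since $s\leq d$, we have $1\leq j-e_i\leq K$ whenever $1\leq i\leq s$ and $n-k<j\leq n$. Also, $\gcd(N_{e_i},N_j)$ divides $N_{j-e_i}$. It follows that $\gcd(N_{e_i},Q)$ divides $F_K$ for each $i$, and that $\gcd(P,Q)$ divides $F_K^s$. This proves the first assertion. The second follows from it and Lemma \ref{lem:theta}.
\end{proof}

For example, the third construction of Lemma \ref{lem:known} has $d=k-1$, $s=1$ and $e_1=n-2d$. Its parameters are $b=q^{d+1}[d][n-2d]$ and $c=[d][d+1]$, and the factor $[e_1]$ is visible in $b$.

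\section{Removing the eigenvalues $\theta_2,\dots,\theta_{k-2}$}\label{sec:remove}

For fixed $q$ and $k$, the product in Lemma \ref{lem:div} has order $q^{sn}$, while $bc$ has order at most $q^{2n}$. When $s\geq3$ we compare their sizes. When $s=2$ the sizes are compatible, and we obtain a Diophantine equation.

\subsection{Removing the case $3\leq d\leq k-3$}

To get a good bound on $n$, we discard the primes that divide $M$. For a positive integer $e$, write $N_e=u(e)v(e)$, where every prime divisor of $u(e)$ divides $F_K$ and $v(e)$ is coprime to $F_K$. Let $\sigma(e)$ be the sum of those divisors of $e$ which are at most $K$.

\begin{lemma}\label{lem:small}
We have $u(e)\leq e\,q^{\sigma(e)}$.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime divisor of $u(e)$. If $\ell=2$ and $e$ is even, put $j=2$. Otherwise let $j$ be the multiplicative order of $q$ modulo $\ell$. In both cases $j$ divides $e$ and $j\leq K$. By the lifting-the-exponent lemma, the $\ell$-adic valuation of $N_e$ equals that of $(e/j)N_j$. Hence $u(e)$ divides $e\prod_jN_j$, where the product is over the divisors $j\leq K$ of $e$.
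\end{proof}

\begin{thm}\label{thm:three}
Suppose $J_q(n,k)$ has a $\theta_d$-equitable $2$-partition with $3\leq d\leq k-3$. Then $n<3k^2$. Moreover, for every $\varepsilon>0$ we have $n\leq C_\varepsilon k^{1+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{thm}
\begin{proof}
Here $s\geq3$, $k\geq6$ and $K\leq2k-4$. The number $v(e_1)v(e_2)v(e_3)$ is coprime to $M$, so it divides $bc$ by Lemma \ref{lem:div}. By Lemma \ref{lem:theta} and \eqref{eq:gap},
\[
bc\leq(b+c)^2/4<4q^{2n-2}\leq q^{2n}.
\]
Put $\Sigma=\sigma(e_1)+\sigma(e_2)+\sigma(e_3)$. Using $N_e\geq q^{e-1}$, the equality $e_1=n-K$ and Lemma \ref{lem:small}, we find
\[
q^{3(n-K)}\leq N_{e_1}N_{e_2}N_{e_3}\leq n^3q^{\Sigma}\,bc<n^3q^{\Sigma+2n}.
\]
Thus
\begin{equation}\label{eq:size}
n<3K+\Sigma+3\log_2n.
\end{equation}

The integers $e_1,e_2,e_3$ are consecutive. At most two of them are even, and each $j\geq3$ divides at most one of them. So $\Sigma\leq K(K+1)/2+4$, which gives $3K+\Sigma\leq2k^2-k-2$. If $n\geq3k^2$, then $n\geq108$ and $3\log_2n\leq n/3$, and \eqref{eq:size} fails.

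For the last assertion, let $0<\eta<1$. An integer $e\leq n$ has $O_\eta(n^\eta)$ divisors, so $\Sigma=O_\eta(kn^\eta)$. Now \eqref{eq:size} gives $n^{1-\eta}=O_\eta(k)$, and we take $\eta=\varepsilon/(1+\varepsilon)$.
\end{proof}

\subsection{Removing the cases $d=2$ and $d=k-2$}

We use Baker's effective form of Siegel's theorem on the hyperelliptic equation.

\begin{lemma}[\cite{B69}]\label{lem:baker}
Let $H\in\mathbb Z[Z]$ have at least three simple complex roots. Then all integer solutions of $y^2=H(z)$ are bounded by an effectively computable function of $H$.
\end{lemma}

\begin{thm}\label{thm:two}
Let $k\geq4$ and $d\in\{2,k-2\}$. If $J_q(n,k)$ has a $\theta_d$-equitable $2$-partition, then $n$ is bounded by an effectively computable function of $q$ and $k$.
\end{thm}
\begin{proof}
Here $s=2$. Put $x=q^{e_1}$. Since $n-d+1=e_1+k$, Lemmas \ref{lem:theta} and \ref{lem:div} give
\[
(q-1)(b+c)=[d](q^kx-1),\qquad Mbc=\kappa(x-1)(qx-1)
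\]
for some positive integer $\kappa$. We have $bc\leq[d]^2q^{2k}x^2/4$ and $(x-1)(qx-1)\geq x^2/2$. Hence $\kappa\leq M[d]^2q^{2k}$, which is independent of $n$.

Let $y=M(q-1)(b-c)$. From $(b-c)^2=(b+c)^2-4bc$ we obtain $y^2=R_\kappa(x)$, where
\[
R_\kappa(X)=M^2[d]^2(q^kX-1)^2-4\kappa M(q-1)^2(X-1)(qX-1).
\]
This is an integer polynomial of degree at most 2. The first term vanishes at $X=q^{-k}$ and the second at $X=q^{-1}$, and so
\[
R_\kappa(q^{-k})<0<R_\kappa(q^{-1}).
\]
Therefore $R_\kappa$ has a root $\xi$ of odd multiplicity with $q^{-k}<\xi<q^{-1}$. This root is simple and non-zero.

Write $e_1=3w+j$ with $j\in\{0,1,2\}$. Then $z=q^w$ satisfies
\[
y^2=R_\kappa(q^jz^3).
\]
The three cube roots of $\xi/q^j$ are simple roots of the polynomial $R_\kappa(q^jZ^3)$. There are finitely many pairs $(\kappa,j)$, and Lemma \ref{lem:baker} bounds $z$ for each of them. This bounds $e_1$, and hence $n$.
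\end{proof}

\section{Classification of the eigenvalues for large $n$}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
For every prime power $q$ and every $k\geq2$ there is an effectively computable $n_0(q,k)$ such that, for $n\geq n_0(q,k)$, every equitable $2$-partition of $J_q(n,k)$ has eigenvalue $\theta_1$, $\theta_{k-1}$ or $\theta_k$. Each of these eigenvalues occurs for infinitely many $n$.
\end{thm}
\begin{proof}
Theorems \ref{thm:three} and \ref{thm:two} cover all $d$ with $2\leq d\leq k-2$. The examples are those of Section \ref{sec:known}.
\end{proof}

The $\theta_k$-equitable 2-partitions are those whose cells are $(k-1)$-designs, and for large $n$ the $\theta_1$-equitable ones are listed in \cite{I24}. We do not classify the $\theta_{k-1}$-equitable 2-partitions. They need not come from $q$-Steiner systems: for $k=3$, the totally isotropic $3$-spaces of a non-degenerate symplectic form give another example (see \cite{DDIM}). However, no other example can have a sparse cell.

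\begin{thm}\label{thm:sparse}
Let $k\geq3$ and $n\geq2k$, and let $L$ be the constant of Section \ref{sec:div} for $d=k-1$. Suppose that $\{X_1,X_2\}$ is a $\theta_{k-1}$-equitable $2$-partition of $J_q(n,k)$ with $|X_1|<\frac1{2L}\gb nk$. Then $X_1$ is the set of $k$-spaces containing a block of a system $S_q(k-2,k-1,n)$.
\end{thm}
\begin{proof}
Let $f$ be the characteristic function of $X_1$. Its mean $\mu$ is less than $1/(2L)$. Take $h$ and $h_0$ from Lemma \ref{lem:weights}. By Lemma \ref{lem:W}, the number of members of $X_1$ containing a $d$-space $T$ is
\begin{equation}\label{eq:degree}
(W_{d,k}^{\top}f)(T)=\mu[n-d]+q^d[n-2d]\,h_0(T).
\end{equation}
Put $\gamma=[n-d]/(q^d[n-2d])$. As $[n-d]=[d]+q^d[n-2d]$, we have $1<\gamma<2$. The number \eqref{eq:degree} is non-negative, so $h(T)>h_0(T)\geq-\gamma\mu>-1/L$. Since $Lh$ is integer-valued, $h\geq0$.

Suppose $h(T)>0$. Every $k$-space $S\supseteq T$ has $f(S)\geq h(T)$, so $h(T)\leq1$ and all $[n-d]$ of these spaces lie in $X_1$. Now \eqref{eq:degree} gives $h(T)>\gamma(1-\mu)>1-1/L$, and hence $h(T)=1$.

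Thus $h$ is the characteristic function of a set $\mathcal B$ of $d$-spaces. The members of $X_1$ contain exactly one member of $\mathcal B$, and the other $k$-spaces contain none. Two members of $\mathcal B$ through one $(d-1)$-space would span a $k$-space, so each $(d-1)$-space lies in at most one member. By \eqref{eq:link} it lies in at least one.
\end{proof}

Table \ref{tab:summary} collects the results.

\begin{table}[ht!]
\centering
\begin{tabular}{c|l|l}
index $d$ & $\theta_d$-equitable 2-partitions & reference\\
\hline
$1$ & exist for every $n$ & Section \ref{sec:known}\\
$2,\ k-2$ & none for $n\geq n_0(q,k)$ & Theorem \ref{thm:two}\\
$3,\dots,k-3$ & none for $n\geq3k^2$ & Theorem \ref{thm:three}\\
$k-1,\ k$ & exist for infinitely many $n$ & Section \ref{sec:known}
\end{tabular}
\caption{The eigenvalues of equitable 2-partitions of $J_q(n,k)$, $k\geq4$.}\label{tab:summary}
\end{table}

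\section{Completely regular codes for large $n$}\label{sec:crc}

Let $C$ be a non-empty proper set of vertices of $J_q(n,k)$, and let $C_i$ be the set of vertices at distance $i$ from $C$. The largest $r$ with $C_r\neq\emptyset$ is the \emph{covering radius} of $C$, and $C$ is \emph{completely regular} if $\{C_0,\dots,C_r\}$ is equitable. Theorem \ref{thm:main} says that, for large $n$, a completely regular code of covering radius 1 has strength $0$, $k-2$ or $k-1$. For other covering radii we have the following restriction.

\begin{thm}\label{thm:crc}
Let $n$ be sufficiently large in terms of $q$ and $k$. Every completely regular code in $J_q(n,k)$ with strength $t$ and covering radius $r\geq1$ satisfies
\[
r\geq\min(t,\,k-t-2).
\]
\end{thm}
\begin{proof}
Let $\mathcal A$ be the space of functions which are constant on each $C_i$. The quotient matrix is tridiagonal with positive off-diagonal entries, so it has $r+1$ distinct eigenvalues. These are $\theta_0$ and $\theta_{d_1},\dots,\theta_{d_r}$, say, where $1\leq d_1<\dots<d_r\leq k$. The space $\mathcal A$ is the sum of one line from each of the corresponding eigenspaces. It is generated under $A$ by the characteristic function of $C$, which therefore has a non-zero component in each of them. So $d:=d_1$ equals $t+1$. We may assume $d\leq k-1$, and we have to show that $s=\min(d,k-d)$ is at most $r+1$.

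We first find a non-constant integer-valued $f\in\mathcal A\cap(V_0\oplus V_d)$ whose values are bounded independently of $n$. For $d<j\leq k$, fix a non-zero integer-valued $\tau_j\in V_j(2k,k)$. Embed $\mathbb F_q^{2k}$ in $\mathbb F_q^n$ and extend $\tau_j$ by zero. The relations $W_{j-1,k}^{\top}\tau_j=0$ and $W_{j,k}^{\top}\tau_j\neq0$ are preserved by this extension. Hence $\tau_j$ lies in $V_j\oplus\dots\oplus V_k$ and has a non-zero component in $V_j$. As the eigenspaces are non-isomorphic irreducible modules, the images of $\tau_{d+1},\dots,\tau_k$ under $\mathrm{GL}_n(q)$ span $V_{d+1}\oplus\dots\oplus V_k$.

The function in $\mathcal A$ with values $u_0,\dots,u_r$ thus lies in $V_0\oplus V_d$ exactly when it is orthogonal to all these images. This is a homogeneous linear system in at most $k+1$ unknowns, with integer coefficients of absolute value at most $\max_j\sum_S|\tau_j(S)|$. After repeated equations are deleted, there are finitely many such systems for given $q$ and $k$. The solution space has dimension 2. So it contains a non-constant integer solution $f$ with $|f|\leq B$, where $B$ depends only on $q$ and $k$.

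Let $\mu$ and $\nu$ be the means of $f$ and $f^2$, and put $\Pi=\prod_{j=1}^r(\theta_0-\theta_{d_j})$. Since $f^2\in\mathcal A$, we have
\[
(A-\theta_dI)f=(\theta_0-\theta_d)\mu,\qquad \prod_{j=1}^r(A-\theta_{d_j}I)\,f^2=\Pi\nu.
\]
The left sides are integer-valued, so the constants on the right are integers. Put $D=(\theta_0-\theta_d)\Pi$. Then $a=D(\nu-\mu^2)$ is a positive integer, and $a\leq B^2(4q^n)^{r+1}$ by \eqref{eq:gap}. Lemma \ref{lem:div} gives
\[
q^{s(n-k-d)}\leq N_{e_1}\cdots N_{e_s}\leq Ma\leq MB^2(4q^n)^{r+1}.
\]
For large $n$ this forces $s\leq r+1$.
\end{proof}

\end{document}
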